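# Full Abstraction for Control, State and Concurrency in Guarded Interaction Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepanenko et al. interpret a typed calculus with `shift` and `reset` in guarded interaction trees and prove the interpretation sound and adequate. We prove that the same interpretation, in the same domain, is fully abstract for a preorder defined without reference to program syntax. The preorder compares trees under *uniform* tests, which are those preserving a binary biorthogonal logical relation for every choice of its base relation. Every uniform tree is the least upper bound of a chain of denotations. Both results persist when the calculus is extended with any combination of higher-order store, atomic exchange and preemptive concurrency, for possible results and for termination under every schedule. They also hold for `call/cc`. In contrast, the logical relation based on termination alone is incomplete.

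## 1 Introduction

Guarded interaction trees, or GITrees [6], are a semantic domain for higher-order programs with higher-order effects. Stepanenko, Nardino, Marionneau, Frumin, Timany and Birkedal [17] extended them to effects that depend on the evaluation context. Their central theorem concerns a typed calculus $\lambda_{\rm delim}$ with `shift` and `reset`: a closed program evaluates to a number exactly when its denotation does [17, §5]. For the languages that involve store or concurrency, they prove type safety.

Adequacy leaves open whether the model captures program equivalence. Equality of trees cannot do so, because it counts steps, and weaker notions of equality are listed as future work in [17, §8]. The strongest answer is *full abstraction*: a semantic preorder that coincides with contextual refinement on all open terms at all types. We give such a preorder.

**Overview of the development and main difficulties.** A semantic context can count the steps of its argument, intercept its effects, or run several copies of it in parallel. We must exclude these contexts by a semantic condition. The logical relation of [17] is generated by one relation on machine configurations. We let that relation vary and call a tree *uniform* if it is always related to itself.

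The control effects allow us to build *probes*, which halt the machine and report how they were called. Running a uniform tree on probes yields a strategy, and every finite part of that strategy is definable by a well-typed program. It remains to show that behaviour on probes determines behaviour on real arguments, which may store continuations in the heap and resume them in other threads. For this we use probes that forward their calls.

**Summary of contributions.**

- Adequacy for delimited control combined freely with higher-order store and concurrency (Section 3).
- Full abstraction and definability for all these calculi, including $\lambda_{\rm delim}$ with its original interpretation (Theorem 4.3, proved in Sections 4–6).
- A counterexample to completeness of the termination-based logical relation (Section 7).
- Full abstraction for the `call/cc` model of [17] (Section 8).

The proofs have not been mechanized.

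## 2 Guarded Interaction Trees

**Trees.** We recall the definitions of [6, 17]. The domain $\mathsf{IT}$ is a complete ordered family of equivalences. Its constructors are $\mathsf{Ret}\,a$ (for a number or location $a$), $\mathsf{Fun}(f)$, $\mathsf{Err}$, $\mathsf{Tick}(t)$ and $\mathsf{Vis}_i(x,k)$. The first two form the *values*.

We reason externally, where a later type has the same elements as the underlying type, so we omit $\mathsf{Next}$. Functions inside trees and stacks are non-expansive, as is every function composed from constructors and the combinators below.

A *homomorphism* $\kappa:\mathsf{IT}\to\mathsf{IT}$ preserves errors, commutes with $\mathsf{Tick}$, and satisfies $\kappa(\mathsf{Vis}_i(x,k))=\mathsf{Vis}_i(x,\kappa\circ k)$. Sequencing $\mathsf{get}(-,g)$ is the homomorphism that sends each value $v$ to $g(v)$. Application satisfies $\mathsf{Fun}(f)\bullet v=\mathsf{Tick}(f\,v)$ for values $v$.

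**Control effects.** The trees $\mathsf{RESET}(t)$, $\mathsf{SHIFT}(f)$ and $\mathsf{APPCONT}(t,g)$ are effect nodes with the identity continuation. The node $\mathsf{POP}(t)$ has empty output type. Put
$$P=\mathsf{get}(-,\mathsf{POP}),\qquad \hat\kappa=\mathsf{Fun}(\mathsf{Tick}\circ\kappa).$$
Note that $\hat\kappa$ determines $\kappa$.

A *configuration* $(t,S)$ is a tree with a stack of functions. The reifiers of [17] give the following deterministic *local steps*:
$$\begin{aligned}
(\mathsf{Tick}\,t,S)&\to(t,S) & (\mathsf{Vis}_{\rm appcont}((t,g),\kappa),S)&\to(g\,t,\kappa::S)\\
(\mathsf{Vis}_{\rm reset}(t,\kappa),S)&\to(t,\kappa::S) & (\mathsf{POP}\,t,\kappa::S)&\to(\kappa\,t,S)\\
(\mathsf{Vis}_{\rm shift}(f,\kappa),S)&\to(f\,\kappa,S) & (\mathsf{POP}\,t,[])&\to(t,[]).
\end{aligned}$$
The configuration $(\mathsf{Ret}\,m,S)$ has *result* $m$.

## 3 Modeling Delimited Continuations with State and Concurrency

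### 3.1 Syntax and Operational Semantics

Fix any subset $\Pi$ of the following primitives.

| Primitive | Argument types | Result type | Action |
|---|---|---|---|
| $\mathsf{ref}(v)$ | $\tau$ | $\mathsf{ref}\,\tau$ | store $v$ at the least unused location; return that location |
| $\mathsf{read}(\ell)$ | $\mathsf{ref}\,\tau$ | $\tau$ | return the content of $\ell$ |
| $\mathsf{xchg}(\ell,v)$ | $\mathsf{ref}\,\tau,\ \tau$ | $\tau$ | store $v$ at $\ell$; return the old content |
| $\mathsf{fork}(v)$ | $\mathbb N/\mathbb N\to\mathbb N/\mathbb N$ | $\mathbb N$ | start a thread applying $v$ to $0$; return $0$ |

The syntax is
$$\begin{aligned}
\tau,\sigma,\alpha,\beta,\gamma,\delta&::=\mathbb N\mid\sigma/\alpha\to\tau/\beta\mid\mathsf{cont}(\tau,\alpha)\mid\mathsf{ref}\,\tau\\
v&::=x\mid n\mid\mathsf{rec}\,f\,x=e\\
e&::=v\mid e\,e\mid e\oplus e\mid\mathsf{if}\ e\ \mathsf{then}\ e\ \mathsf{else}\ e\mid\mathcal Sk.e\mid\langle e\rangle\mid e\,@\,e\mid\xi(\vec v).
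\end{aligned}$$
The arithmetic operations $\oplus$ include truncated subtraction. We derive $\lambda$ and $\mathsf{let}$ as usual and put $\Omega=(\mathsf{rec}\,f\,x=f\,x)\,0$.

An *operator* $\xi$ has a sort $\omega=(\vec\sigma\vdash\tau,\alpha,\beta)$. The typed instances of the primitives are operators with $\alpha=\beta$. Other operators will serve as placeholders. Without operators and reference types, the calculus is $\lambda_{\rm delim}$.

The type system is that of [17], after Danvy and Filinski [4]. We write $e:(\tau,\alpha,\beta)$ for $\Gamma;\alpha\vdash e:\tau;\beta$. A *pure* term of type $\tau$ has type $(\tau,\alpha,\alpha)$ for every $\alpha$. Variables and numerals are pure.

| Conclusion | Premises |
|---|---|
| $\mathsf{rec}\,f\,x=e$ is pure of type $\sigma/\alpha\to\tau/\beta$ | $e:(\tau,\alpha,\beta)$, given $f$ of that type and $x:\sigma$ |
| $\langle e\rangle$ is pure of type $\sigma$ | $e:(\tau,\tau,\sigma)$ |
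| $\mathcal Sk.e:(\tau,\alpha,\beta)$ | $e:(\sigma,\sigma,\beta)$, given $k:\mathsf{cont}(\tau,\alpha)$ |
| $e_1e_2:(\tau,\alpha,\delta)$ | $e_1:(\sigma/\alpha\to\tau/\beta,\gamma,\delta)$ and $e_2:(\sigma,\beta,\gamma)$ |
| $e_1\oplus e_2:(\mathbb N,\alpha,\gamma)$ | $e_1:(\mathbb N,\alpha,\beta)$ and $e_2:(\mathbb N,\beta,\gamma)$ |
| $\mathsf{if}\ e_1\ \mathsf{then}\ e_2\ \mathsf{else}\ e_3:(\tau,\alpha,\gamma)$ | $e_1:(\mathbb N,\beta,\gamma)$ and $e_2,e_3:(\tau,\alpha,\beta)$ |
| $e_1@e_2:(\alpha,\gamma,\beta)$ | $e_1:(\mathsf{cont}(\tau,\alpha),\gamma,\delta)$ and $e_2:(\tau,\delta,\beta)$ |
| $\xi(\vec v):(\tau,\alpha,\beta)$ | $\xi$ has sort $(\vec\sigma\vdash\tau,\alpha,\beta)$ and $\vec v:\vec\sigma$ |

A *program* is a closed term of type $(\mathbb N,\mathbb N,\mathbb N)$.

Evaluation contexts $K$ contain no reset around their hole. They evaluate applications from left to right, and $\oplus$ and $@$ from right to left. At run time, locations and $\mathsf{cont}\,K$ are also values. A thread is a term with a list $M$ of contexts. We use the machine of [17], omitting the transitions that only move the focus. Its local steps are $\beta$-reduction, arithmetic and conditionals under $K$, together with
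$$\begin{aligned}
(K[\langle e\rangle],M)&\to(e,K::M) & (K[\mathsf{cont}\,K'@v],M)&\to(K'[v],K::M)\\
(K[\mathcal Sk.e],M)&\to(e[\mathsf{cont}\,K/k],M) & (v,K::M)&\to(K[v],M).
\end{aligned}$$
The thread $(m,[])$ has result $m$. A machine state consists of a heap and a list of threads. Any thread may take a local step or execute a primitive. A program $e$ starts as the single thread $(e,[])$ with the empty heap.

**Observables.** The set $\mathrm{Obs}(e)$ contains $m\in\mathbb N$ if some run gives the first thread result $m$. It contains $\Downarrow$ if every run is finite. Our proofs treat each observable separately, so one may also keep only the numbers, or only $\Downarrow$.

Let $e_1,e_2:(\tau,\alpha,\beta)$ have free variables $\vec x:\vec\sigma$, and put $\omega=(\vec\sigma\vdash\tau,\alpha,\beta)$. A *context* $\mathcal C$ is a program with one occurrence of $\mathsf{hole}(\vec x)$, where $\mathsf{hole}$ is an operator of sort $\omega$. The program $\mathcal C[e]$ replaces that occurrence by $e$, capturing $\vec x$. Define
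$$e_1\le_{\rm ctx}e_2\iff \mathrm{Obs}(\mathcal C[e_1])\subseteq\mathrm{Obs}(\mathcal C[e_2])\text{ for all }\mathcal C.$$

**Bisimulations.** We will compare three machines of this shape. A *move* is the complete local run of one thread followed by one primitive. Local steps commute with the steps of other threads, which has two consequences.

- The number $m$ is observed exactly when some moves lead to a state whose first thread runs locally to result $m$.
- The observable $\Downarrow$ fails exactly when there is an infinite sequence of moves, or some moves lead to a thread with an infinite local run.

Call a relation between states a *bisimulation* if corresponding threads of related states both run locally forever, both stop with the same result, or both make a move to related states. Bisimilar states have the same observables.

### 3.2 Denotational Semantics and Adequacy

The control operators are interpreted as in [17], and the remaining clauses are standard. An environment $\rho$ interprets variables and operators.
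$$\begin{aligned}
[\![x]\!]&=\rho(x),\qquad [\![n]\!]=\mathsf{Ret}\,n,\qquad [\![\xi(\vec v)]\!]=\rho(\xi)([\![\vec v]\!]),\\
[\![\mathsf{rec}\,f\,x=e]\!]&=\text{the unique }F\text{ with }F=\mathsf{Fun}(\lambda v.[\![e]\!]_{f\mapsto F,\,x\mapsto v}),\\
[\![e_1e_2]\!]&=\mathsf{get}([\![e_1]\!],\lambda f.\mathsf{get}([\![e_2]\!],\lambda v.f\bullet v)),\\
[\![\langle e\rangle]\!]&=\mathsf{RESET}(P[\![e]\!]),\qquad [\![\mathcal Sk.e]\!]=\mathsf{SHIFT}(\lambda\kappa.P[\![e]\!]_{k\mapsto\hat\kappa}),\\
[\![e_1@e_2]\!]&=\mathsf{get}([\![e_2]\!],\lambda v.\mathsf{get}([\![e_1]\!],\lambda\,\mathsf{Fun}(g).\mathsf{APPCONT}(v,g))).
\end{aligned}$$
Arithmetic and conditionals obtain their numerical operands with $\mathsf{get}$ and take no step. A value of the wrong shape gives $\mathsf{Err}$.

Unless stated otherwise, a primitive $o$ denotes the operation $[\![o]\!]$ that produces the corresponding allocation, read, exchange or fork node of [17]. For a homomorphism $\kappa$, the thread $(\kappa([\![o]\!]\vec v),S)$ acts on a heap of trees according to the table of primitives. It continues as $(\kappa\,r,S)$, where $r$ is the returned value. Forking $v$ starts $(P(v\bullet\mathsf{Ret}\,0),[])$, so we give each thread its own stack. We write $\mathrm{Obs}(t)$ for the observables of this machine started at $(t,[])$. When $\Pi=\varnothing$, only the four control effects are needed.

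**Lemma 3.1 (Adequacy).** *Every program $e$ satisfies $\mathrm{Obs}(e)=\mathrm{Obs}(P[\![e]\!])$.*

*Proof.* We first check type safety. Type locations by a store typing. Let $\mathsf{cont}\,K:\mathsf{cont}(\tau,\alpha)$ if $K[x]:(\gamma,\gamma,\alpha)$ for some $\gamma$, given $x:\tau$. A thread $(e,[K_1,\dots,K_j])$ is well typed if $e:(\gamma,\gamma,\beta_0)$, each $\mathsf{cont}\,K_i:\mathsf{cont}(\beta_{i-1},\beta_i)$, and $\beta_j=\mathbb N$.

The rules thread answer types in evaluation order. Hence, by induction on $K$, we have $K[e]:(\sigma,\gamma,\beta)$ if and only if, for some $\tau,\alpha$, both $e:(\tau,\alpha,\beta)$ and $K[x]:(\sigma,\gamma,\alpha)$ given $x:\tau$. This and substitution show that each rule preserves typing. By canonical forms, every thread can take a step or has a numerical result.

Next interpret $K$ as the homomorphism with $[\![K[e]]\!]=[\![K]\!][\![e]\!]$. Interpret $\ell$ as $\mathsf{Ret}\,\ell$ and $\mathsf{cont}\,K$ as $\widehat{P\circ[\![K]\!]}$. Interpret the thread above as
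$$(P[\![e]\!],\ [P\circ[\![K_1]\!],\dots,P\circ[\![K_j]\!]]),$$
and heaps pointwise.

A $\beta$, reset, shift or return step becomes one local step of trees, and an $@$ step becomes two. Arithmetic and conditional steps leave the denotation unchanged. They shrink the term, so they cannot continue forever on their own. Primitives and results correspond by definition. Interpretation is therefore a bisimulation. ∎

## 4 Logical Relation and Full Abstraction

A *sort* is a type, an operator sort, or a stack sort $\mathsf{stk}\,\alpha$. Each sort $s$ has a carrier $X_s$. The carrier $X_{\mathbb N}$ consists of the trees $\mathsf{Ret}\,n$, and $X_{\mathsf{ref}\,\tau}$ consists of all values. The other sorts are *callable*. Each has a list $\mathrm{ar}(s)$ of smaller argument sorts and a call operation $\star$ that produces a configuration.

| $s$ | $X_s$ | $\mathrm{ar}(s)$ | Call |
|---|---|---|---|
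| $\mathsf{stk}\,\alpha$ | stacks | $\alpha$ | $S\star v=(\mathsf{POP}\,v,S)$ |
| $\mathsf{cont}(\tau,\alpha)$ | $\hat\kappa$ for homomorphisms $\kappa$ | $\tau,\ \mathsf{stk}\,\alpha$ | $\hat\kappa\star(v,S)=(\kappa v,S)$ |
| $\sigma/\alpha\to\tau/\beta$ | values $F=\mathsf{Fun}(f)$ | $\sigma,\ \mathsf{cont}(\tau,\alpha),\ \mathsf{stk}\,\beta$ | $F\star(v,\hat\kappa,S)=(\kappa(F\bullet v),S)$ |
| $(\sigma_1,\dots,\sigma_j\vdash\tau,\alpha,\beta)$ | non-expansive $f:\mathsf{IT}^j\to\mathsf{IT}$ | $\vec\sigma,\ \mathsf{cont}(\tau,\alpha),\ \mathsf{stk}\,\beta$ | $f\star(\vec v,\hat\kappa,S)=(\kappa(f\vec v),S)$ |

An open term of sort $\omega$ denotes an element of $X_\omega$.

**Definition 4.1.** A *pole* consists of an arbitrary binary relation $L_\tau$ on values for each $\tau$, and binary relations $O_0\supseteq O_1\supseteq\cdots$ on configurations. We require that $O_0$ contain all pairs and that
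$$c\to d,\quad c'\to d',\quad(d,d')\in O_n\quad\Longrightarrow\quad(c,c')\in O_{n+1}.$$
A pole induces relations $R^s_n$ on $X_s$. The relation $R_n^{\mathbb N}$ is equality, and $R_n^{\mathsf{ref}\,\tau}=L_\tau$. For callable $s$,
$$(x,x')\in R^s_n\iff\forall m\le n.\ \forall(\vec a,\vec a')\in R_m^{\mathrm{ar}(s)}.\ (x\star\vec a,\ x'\star\vec a')\in O_m.$$

Tuples are related componentwise, and the index $\infty$ denotes the intersection over all $n$. The relation $R_n$ decreases with $n$ and depends only on $L$ and $O_0,\dots,O_n$. We may therefore use $R_n$ when defining $O_{n+1}$.

**Definition 4.2.** Consider a function from a product of carriers to a carrier, or to configurations. It is *uniform* if, for every pole and every $n$, it sends $R_n$-related arguments to $R_n$-related, respectively $O_n$-related, results.

Let $\vec o$ range over finite lists of typed instances of primitives in $\Pi$.

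- The *model* $\mathcal M_\omega$ consists of the elements $U([\![\vec o]\!])\in X_\omega$ with $U$ uniform.
- A *test* on $\omega$ is a list $\vec o$ together with a tree-valued function $\theta$ such that $(f,\vec g,S)\mapsto(\theta(f,\vec g),S)$ is uniform. Here $f$ has sort $\omega$, the $\vec g$ have the sorts of $\vec o$, and $S$ has sort $\mathsf{stk}\,\mathbb N$. We write $\theta[f]=\theta(f,[\![\vec o]\!])$.
- We put $f\lesssim f'$ if $\mathrm{Obs}(\theta[f])\subseteq\mathrm{Obs}(\theta[f'])$ for every test $\theta$.

These definitions mention types and semantic operations, but no terms. For $\Pi=\varnothing$, the model consists of the elements related to themselves by every pole. Uniform functions compose, so $\lesssim$ is preserved by every uniform operation.

**Theorem 4.3 (Full abstraction).** *For every $\Pi$ and every operator sort $\omega$:*

1. *Terms $e_1,e_2$ of sort $\omega$ denote elements of $\mathcal M_\omega$, and*
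$$e_1\le_{\rm ctx}e_2\iff[\![e_1]\!]\lesssim[\![e_2]\!].$$
2. *Every element of $\mathcal M_\omega$ is a least upper bound of a $\lesssim$-increasing sequence of denotations of terms.*

The first ingredient is that denotations are uniform. Write $E_n(\tau,\alpha,\beta)$ for $R_n$ at the nullary operator sort. This is a relation on trees.

**Lemma 4.4 (Fundamental lemma).** *Fix a pole, and let $\rho,\rho'$ be $R_n$-related on variables and operators. If $e:(\tau,\alpha,\beta)$, then $([\![e]\!]_\rho,[\![e]\!]_{\rho'})\in E_n(\tau,\alpha,\beta)$. If $e$ is a value, the pair lies in $R^\tau_n$.*

*Proof.* We use four facts.

- *Return.* By the definition of $R$ at continuation types, $R_n^\tau\subseteq E_n(\tau,\alpha,\alpha)$.
- *Bind.* Suppose $(t,t')\in E_n(\sigma,\gamma,\delta)$, and $g,g'$ map $R_m^\sigma$ into $E_m(\tau,\alpha,\gamma)$ for all $m\le n$. Then $(\mathsf{get}(t,g),\mathsf{get}(t',g'))\in E_n(\tau,\alpha,\delta)$. Indeed, if $\kappa,\kappa'$ are related at $\mathsf{cont}(\tau,\alpha)$, then $\kappa\circ\mathsf{get}(-,g)$ and $\kappa'\circ\mathsf{get}(-,g')$ are related at $\mathsf{cont}(\sigma,\gamma)$.
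- *Pop.* The value $\hat P$ is related to itself at $\mathsf{cont}(\tau,\tau)$, since $\hat P\star(v,S)=S\star v$.
- *Push.* If $\hat\kappa,\hat\kappa'$ are related at $\mathsf{cont}(\tau,\alpha)$ and $S,S'$ at $\mathsf{stk}\,\alpha$, then $\kappa::S$ and $\kappa'::S'$ are related at $\mathsf{stk}\,\tau$. This holds because $(\kappa::S)\star v\to\hat\kappa\star(v,S)$.

Proceed by induction on typing. Variables, numerals, operators, applications, arithmetic and conditionals follow from Return, Bind and the definition of $R$. For the control operators, both sides take the steps
$$\begin{aligned}
(\kappa[\![\langle e\rangle]\!],S)&\to(P[\![e]\!],\kappa::S),\\
(\kappa[\![\mathcal Sk.e]\!],S)&\to(P[\![e]\!]_{k\mapsto\hat\kappa},S),\\
(\kappa\,\mathsf{APPCONT}(v,\mathsf{Tick}\circ\kappa_1),S)&\to^2\hat\kappa_1\star(v,\kappa::S).
\end{aligned}$$
The third line is reached after two uses of Bind. The resulting configurations are related by the induction hypothesis, Pop and Push. The pole condition then relates the original ones.

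Finally, let $F,F'$ be the two denotations of a recursive function. We show $(F,F')\in R_m$ by induction on $m\le n$. Calls at index $0$ are always related. At index $0<j\le m$, both calls step to the body. The environments are then $R_{j-1}$-related, so the bodies are $O_{j-1}$-related and the calls are $O_j$-related. ∎

Treating primitives as parameters, we obtain $[\![e]\!]\in\mathcal M_\omega$. Treating the hole as a further parameter and using Pop, each context $\mathcal C$ gives a test $\theta_{\mathcal C}$ with
$$\theta_{\mathcal C}[\,[\![e]\!]\,]=P[\![\mathcal C[e]]\!].\tag{1}$$

## 5 Strategies and Definability

### 5.1 Probes

Let $\mathsf{tup}(t_1,\dots,t_j)=\mathsf{Fun}(g)$, where $g(\mathsf{Ret}\,0)=\mathsf{Ret}\,j$, $g(\mathsf{Ret}\,i)=t_i$ for $1\le i\le j$, and $g$ returns $\mathsf{Err}$ elsewhere. This encoding is injective and non-expansive. Every carrier injects into $\mathsf{IT}$, using tuples for stacks and currying for operators.

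For each sort $s\ne\mathbb N$ and each $x\in X_s$, take two *labels* $\mathrm{name}(s,x)$ and $\mathrm{proxy}(s,x)$. Encode all labels injectively as tuples. The *probe* with label $l$ is defined as follows.

| Sort | Probe |
|---|---|
| reference | $l$ |
| stack | $[\lambda t.\mathsf{tup}(l,t)]$ |
| continuation | $\hat\kappa$, where $\kappa=\mathsf{get}(-,\lambda v.\mathsf{tup}(l,v))$ |
| operator | $h_l=\lambda\vec v.\,\mathsf{SHIFT}(\lambda\kappa.\mathsf{tup}(l,\vec v,\hat\kappa))$ |
| function | $\mathsf{Fun}(h_l)$, with $h_l$ unary |

There are infinitely many probes of each sort. For a callable probe $p$ with label $l$, define the *message*
$$\mathrm{msg}(p;a_1,\dots,a_j)=\begin{cases}(\mathsf{tup}(l,a_1),[])&\text{if $p$ is a stack,}\\(\mathsf{tup}(l,a_1,\dots,a_{j-1}),a_j)&\text{otherwise.}\end{cases}$$
Then $p\star\vec a\to^*\mathrm{msg}(p;\vec a)$, in a number of steps that depends only on the sort. A message has no local step, and it determines $p$, its sort and $\vec a$.

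### 5.2 From Uniform Trees to Strategies

Let $\Delta$ be a list of sorts other than $\mathbb N$. Concatenation, written with a dot, always skips entries of sort $\mathbb N$. We define nodes and strategies coinductively.

A *node* over $\Delta$ is either $\bot$ or $\mathsf{call}(i;\vec A)$, where $\Delta_i$ is callable and $\vec A$ are strategies over $\Delta$ of sorts $\mathrm{ar}(\Delta_i)$. A *strategy* $A$ of sort $s$ over $\Delta$ is:

- a number, if $s=\mathbb N$;
- an index with $\Delta_A=s$, if $s$ is a reference sort;
- a family of nodes over $\Delta\cdot\mathrm{ar}(s)$, indexed by the values of the numerical arguments, if $s$ is callable.

In the last case, $A(\vec b)$ is the node selected by the numerical entries of $\vec b$. Let $\mathrm{top}$ be the last position of stack sort in $\Delta$. A node or strategy is *bracketed* if every call to a stack in it has $i=\mathrm{top}$.

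For a list $\pi$ of probes of sorts $\Delta$, let $\Vdash$ be the largest relation satisfying these conditions.

- If $x\Vdash A[\pi]$, then $x=\mathsf{Ret}\,A$ at sort $\mathbb N$, and $x=\pi_A$ at reference sorts. At callable sorts, $x\star\vec b\Vdash A(\vec b)[\pi\cdot\vec b]$ for all tuples $\vec b$ of numerals and probes.
- If $c\Vdash\bot[\pi]$, then the local run of $c$ is infinite.
- If $c\Vdash\mathsf{call}(i;\vec A)[\pi]$, then $c\to^*\mathrm{msg}(\pi_i;\vec a)$ with $a_j\Vdash A_j[\pi]$ for all $j$.

This relation is closed under prefixing local steps. A function $F$ *follows* a strategy or node $A$ if $F(\pi)\Vdash A[\pi]$ for all $\pi$.

**Proposition 5.1.** *The configuration-valued function of any test follows a bracketed node. Any uniform $U$ as in the definition of $\mathcal M_\omega$ follows a bracketed strategy.*

*Proof.* **Step 1: poles that rename probes.** Let $Z$ be a set of pairs of probes of equal sort. Let $L_\tau$ be its part of sort $\mathsf{ref}\,\tau$. Let $O_{n+1}$ consist of

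- the pairs whose two components step to a pair in $O_n$, and
- the pairs $(\mathrm{msg}(p;\vec a),\mathrm{msg}(p';\vec a'))$ with $(p,p')\in Z$ and $(\vec a,\vec a')\in R_n$.

These relations decrease, by induction on $n$, so they form a pole. Probes of equal sort reach their messages in equally many steps, so $Z\subseteq R_\infty$.

Local steps are deterministic, and messages determine their contents. Hence, for $(c,c')\in O_\infty$, either both local runs are infinite, or they end in messages with $Z$-related addressees and $R_\infty$-related arguments.

**Step 2: extracting the strategy.** Call a family $x(\pi)$ of elements or configurations *natural* if $x(\pi)$ and $x(\pi')$ are related at index $\infty$ whenever $Z$ contains all pairs $(\pi_i,\pi'_i)$. Uniform functions give natural families. Fix a list $\pi^0$ of pairwise distinct probes. We compare it with an arbitrary $\pi$, taking $Z$ to be exactly $\{(\pi_i^0,\pi_i)\}_i$.

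- A natural family of sort $\mathbb N$ is constant.
- A natural family of reference sort satisfies $x(\pi^0)=\pi^0_i$ for a unique $i$, and hence $x(\pi)=\pi_i$ for all $\pi$.
- For a natural family of callable sort and fixed numerical arguments, $\pi\cdot\vec b\mapsto x(\pi)\star\vec b$ is a natural family of configurations.
- Let $c$ be a natural family of configurations. By Step 1, either every $c(\pi)$ diverges, or there is one $i$ such that $c(\pi)\to^*\mathrm{msg}(\pi_i;\vec a(\pi))$ for all $\pi$. Step 1 with arbitrary $Z$ shows that each $a_j$ is natural.

These cases define, by corecursion, a strategy or node that the family follows.

**Step 3: bracketing.** We maintain the following invariant during the construction.

- Families of non-stack sort are independent of the stack entries of $\pi$.
- Stack families have the form $S(\pi)\mathbin{+\!\!+}\pi_{\rm top}$, and configuration families have the form $(t(\pi),S(\pi)\mathbin{+\!\!+}\pi_{\rm top})$, where $t$ and $S$ are independent of the stack entries.

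The invariant holds initially. Calling a family preserves it, by the table defining $\star$.

Suppose that $c(\pi)$ ends in a message to $\pi_i$, and consider the run of $(t(\pi),S(\pi))$.

If this run never pops the empty stack, then $c(\pi)$ has the same run with $\pi_{\rm top}$ appended. The final tree is independent of the stack entries and determines $\pi_i$. Hence $\Delta_i$ is not a stack sort.

Otherwise the run first does so at some $(\mathsf{POP}\,t',[])$. Then $c(\pi)$ ends in $\mathrm{msg}(\pi_{\rm top};t')$, whatever the stack entries are. Hence $i=\mathrm{top}$.

The sort $\Delta_i$ thus determines which case occurs, for all $\pi$ at once. In either case the argument families satisfy the invariant. ∎

### 5.3 From Strategies to Programs

A node or strategy is *finite* if only finitely many of its nodes differ from $\bot$. The truncation $A|k$ replaces by $\bot$ all nodes of depth at least $k$, and all nodes whose numerical index contains a number at least $k$. Truncations are finite and preserve bracketing.

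**Proposition 5.2 (Definability).** *Let $\vec o$ have sorts $\vec\omega$.*

1. *Every finite bracketed node over $(\omega,\vec\omega,\mathsf{stk}\,\mathbb N)$ is followed by a test $\theta_{\mathcal C}$.*
2. *Every finite bracketed strategy of sort $\omega$ over $\vec\omega$ is followed by the denotation of a term, regarded as a function of the operators $\vec o$.*

*Proof.* Give each non-stack entry of $\Delta$ a variable or operator $y_i$. We translate a node $N$ with $\Delta_{\rm top}=\mathsf{stk}\,\beta$ to a term $N^\dagger:(\beta,\beta,\beta)$. We translate a strategy $A$ whose sort is a type to a pure term $A^\dagger$ of that type.

For callable $A$, let $\mathrm{body}(A)$ select $A(\vec n)^\dagger$ by finitely many tests on the numerical arguments, with default $\Omega$. For continuation and stack sorts put $A^\lambda=\lambda y.\mathrm{body}(A)$.

For strategies, $A^\dagger$ is the numeral $A$ at sort $\mathbb N$ and the variable $y_A$ at reference sorts. Otherwise,
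$$A^\dagger=\lambda y.\mathcal Sk.\mathrm{body}(A)\quad\text{(functions)},\qquad A^\dagger=\langle A^\lambda(\mathcal Sk.k)\rangle\quad\text{(continuations)}.$$
For nodes,
$$\begin{aligned}
\bot^\dagger&=\Omega,\qquad \mathsf{call}(\mathrm{top};A)^\dagger=A^\dagger,\\
\mathsf{call}(i;A,B)^\dagger&=B^\lambda(y_i\,@\,A^\dagger)&&(\Delta_i\text{ a continuation sort}),\\
\mathsf{call}(i;\vec A,A',B)^\dagger&=B^\lambda\langle A'^\lambda(y_i(\vec A^\dagger))\rangle&&(\Delta_i\text{ a function or operator sort}).
\end{aligned}$$
Arguments of operators are first bound by $\mathsf{let}$. By bracketing, these cases are exhaustive.

**Typing.** If $A$ has sort $\mathsf{cont}(\tau,\alpha)$, then $A^\lambda:\tau/\alpha\to\alpha/\alpha$. Thus $\langle A^\lambda e\rangle$ is pure of type $\gamma$ whenever $e:(\tau,\alpha,\gamma)$. This applies to $\mathcal Sk.k$, with $\gamma=\mathsf{cont}(\tau,\alpha)$, and to $y_i(\vec A^\dagger)$. If $B$ has sort $\mathsf{stk}\,\gamma$, then $B^\lambda:\gamma/\beta\to\beta/\beta$. The stated types follow.

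**Behaviour.** Bind each $y_i$ to $\pi_i$, and put $\kappa_A=P\circ\mathsf{get}(-,\lambda v.[\![A^\lambda]\!]\bullet v)$. We prove three claims by simultaneous induction on the finite strategy or node.

- (a) $(P[\![N^\dagger]\!],\pi_{\rm top})\Vdash N[\pi]$.
- (b) $\hat\kappa_A\Vdash A[\pi]$ at continuation sorts, and $\kappa_B::\pi_{\rm top}\Vdash B[\pi]$ at stack sorts.
- (c) For every homomorphism $\kappa$ and stack $S$, there is a value $a\Vdash A[\pi]$ with $(\kappa[\![A^\dagger]\!],S)\to^*(\kappa a,S)$.

For (b), a call with numerals and probes reduces to $P[\![\mathrm{body}]\!]$ paired with the most recent stack probe. Claim (a) applies to the selected node.

Claim (c) is immediate for numbers and references. For functions take $a=[\![A^\dagger]\!]$. A call reaches the body after one application step and one shift, so (a) applies. For continuations take $a=\hat\kappa_A$, using (b) and
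$$(\kappa[\![A^\dagger]\!],S)\to(\kappa_A[\![\mathcal Sk.k]\!],\kappa::S)\to(\mathsf{POP}\,\hat\kappa_A,\kappa::S)\to(\kappa\,\hat\kappa_A,S).$$

For (a), the term $\Omega$ diverges. By (c), the other three cases reduce respectively to
$$\pi_{\rm top}\star a,\qquad\pi_i\star(a,\kappa_B::\pi_{\rm top}),\qquad\pi_i\star(\vec a,\hat\kappa_{A'},\kappa_B::\pi_{\rm top}).$$
These produce the required messages, by (b) and (c).

For part 2, take the open term $\mathcal Sk.\mathrm{body}(A)$. For part 1, take
$$\mathcal C=\ \mathsf{let}\ z=\lambda\vec x.\lambda\_.\,\mathsf{hole}(\vec x)\ \mathsf{in}\ N^\dagger,$$
with each call $y_1(\vec v)$ replaced by $z\,\vec v\,0$. If $\omega=(\vec\sigma\vdash\tau,\alpha,\beta)$, the innermost abstraction has type $\mathbb N/\alpha\to\tau/\beta$, and the others have both answer types equal to $\beta$. Under any homomorphism, $[\![z\,\vec v\,0]\!]$ reduces to $\pi_1[\![\vec v]\!]$, so the induction is unaffected. ∎

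## 6 Interaction of Strategies

Fix a test $\theta$, with primitives $\vec o$, that follows $N$. Fix also $f=U([\![\vec o\,']\!])$, where $U$ is uniform and follows $A$. We show that $N$ and $A$ determine $\mathrm{Obs}(\theta[f])$.

**The strategy machine.** A *closure* is one of the following, each carrying a sort:

- a number;
- an *external* $q$, which is a location, a typed primitive, or the empty stack of sort $\mathsf{stk}\,\mathbb N$;
- a pair $(B,\eta)$ of a callable strategy over $\Delta$ and a list of closures of sorts $\Delta$.

We identify externals with the elements $\mathsf{Ret}\,\ell$, $[\![o]\!]$ and $[]$ of the carriers. Let $B\{\eta\}$ be $B$, $\eta_B$ or $(B,\eta)$, according as $B$ has numerical, reference or callable sort.

A thread is a node with an environment, or a formal *request* $q\star\vec D$. We write $(B,\eta)\star\vec D$ for the thread $(B(\vec D),\eta\cdot\vec D)$. The local steps are
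$$(\mathsf{call}(i;\vec B),\eta)\to\eta_i\star\vec B\{\eta\},\qquad(\bot,\eta)\to(\bot,\eta).$$
The request $[]\star m$ has result $m$. A request $o\star(\vec D,K,M)$ executes $o$ on a heap of closures and continues as $K\star(r,M)$, where $r$ is the returned closure. Forking $D$ starts $D\star(0,I,[])$, where $I$ is the closure of sort $\mathsf{cont}(\mathbb N,\mathbb N)$ with strategy $n\mapsto\mathsf{call}(1;n)$ and empty environment.

Strategies can only copy locations from their environments. Therefore every location of sort $\mathsf{ref}\,\tau$ that occurs in a run is allocated and holds a closure of sort $\tau$.

Let $\mathrm{Obs}(N,A)$ be the observables of this machine, started at $N$ with environment $((A,\vec o\,'),\vec o,[])$.

**Proposition 6.1.** $\mathrm{Obs}(\theta[f])=\mathrm{Obs}(N,A)$.

*Proof.* **Step 1: a pole that forwards calls.** Write $q^\circ$ for the probe labelled $\mathrm{name}(s,q)$. For $x$ of callable sort, write $\partial x$ for the probe labelled $\mathrm{proxy}(s,x)$. At other sorts put $\partial x=x$. Extend local reduction to a deterministic relation $\rightsquigarrow$ by the *forwarding* rule
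$$\mathrm{msg}(\partial x;\vec a)\rightsquigarrow x\star\partial\vec a.$$
Let $L_\tau=\{(q^\circ,q):q\in X_{\mathsf{ref}\,\tau}\}$. Let $(c,c')\in O_{n+1}$ if one of the following holds:

- (i) $c\rightsquigarrow^+d$ and $c'\to d'$, with $(d,d')\in O_n$;
- (ii) $c\rightsquigarrow^*\mathrm{msg}(q^\circ;\vec a)$ and $c'=q\star\vec a'$, with $(\vec a,\vec a')\in R_n$.

This is a pole, and each $O_n$ is closed under prefixing $\rightsquigarrow$-steps on the left. It has three further properties.

(F1) $(q^\circ,q)\in R_\infty$. This follows from (ii) and the definition of $L$.

(F2) If $(x,x')\in R_n$, then $(\partial x,x')\in R_n$. This follows by induction on the sort, since $\partial x\star\vec a\rightsquigarrow^+x\star\partial\vec a$.

(F3) Let $(c,c')\in O_\infty$. If the $\rightsquigarrow$-run of $c$ is infinite, then the local run of $c'$ is infinite, because only (i) can ever apply. If it ends in $\mathrm{msg}(q^\circ;\vec a)$, then for every $n$ there is $\vec a'$ with
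$$c'\to^*q\star\vec a'\quad\text{and}\quad(\vec a,\vec a')\in R_n.$$
Indeed, if the run has length $j$, then unfolding membership in $O_{n+j+1}$ uses (i) at most $j$ times before it uses (ii).

**Step 2: representing closures.** Define $p\lhd C$ inductively by
$$\mathsf{Ret}\,n\lhd n,\qquad q^\circ\lhd q,\qquad\frac{x\Vdash B[\pi]\quad\pi\lhd\eta}{\partial x\lhd(B,\eta)},\qquad\frac{p\lhd C}{\partial p\lhd C}.$$
Every representative is a numeral or a probe. A location $q$ has only the representative $q^\circ$. For threads, put

- $c\lhd(N',\eta)$ if $c\rightsquigarrow^*d$ with $d\Vdash N'[\pi]$ for some $\pi\lhd\eta$;
- $c\lhd q\star\vec D$ if $c\rightsquigarrow^*\mathrm{msg}(q^\circ;\vec a)$ with $\partial\vec a\lhd\vec D$.

(F4) If $p\lhd C$ and $\partial\vec a\lhd\vec D$, then $\mathrm{msg}(p;\vec a)\lhd C\star\vec D$. If $C$ is not external, the witnessing run contains a forwarding step.

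We prove this by induction on $p\lhd C$. The second rule gives the claim directly. Under the third rule, the message forwards to $x\star\partial\vec a\Vdash B(\vec D)[\pi\cdot\partial\vec a]$. Under the fourth rule, $\mathrm{msg}(\partial p;\vec a)\rightsquigarrow^+\mathrm{msg}(p;\partial\vec a)$ and $\partial\partial\vec a\lhd\vec D$, so the induction hypothesis applies.

In particular, $p\lhd C$ and $\vec p\lhd\vec D$ imply $p\star\vec p\lhd C\star\vec D$.

If $d\Vdash\mathsf{call}(i;\vec B)[\pi]$ and $\pi\lhd\eta$, then $d\to^*\mathrm{msg}(\pi_i;\vec a)$ with $\partial\vec a\lhd\vec B\{\eta\}$. By (F4), this message represents the next thread of the strategy machine. Consequently:

(F5) Let $c\lhd Q$. If the local run of $Q$ is infinite, then so is the $\rightsquigarrow$-run of $c$. Otherwise $c$ represents the request in which that run ends.

**Step 3: a bisimulation.** Say that a closure $C$ *matches* $x'$ if some $p\lhd C$ satisfies $(p,x')\in R_\infty$. A thread $Q$ matches a configuration $c'$ if some $c\lhd Q$ satisfies $(c,c')\in O_\infty$. Match thread lists and heaps pointwise.

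The initial thread matches $(\theta[f],[])$. A witness is
$$\big(\theta(\partial(U(\vec o\,'^{\circ})),\ \vec o^{\,\circ}),\ []^\circ\big).$$
It represents the initial thread because $\theta$ follows $N$ and $U$ follows $A$. It is related to $(\theta[f],[])$ by uniformity, (F1) and (F2).

Now let $c$ witness that $Q$ matches $c'$. If $Q$ runs locally forever, so does $c'$, by (F5) and (F3). Otherwise $Q$ reaches a request $q\star\vec D$, and $c$ reaches $\mathrm{msg}(q^\circ;\vec a)$ with $\vec p:=\partial\vec a\lhd\vec D$. By (F3) and (F2), for each $n$ there is $\vec a'$ with
$$c'\to^*q\star\vec a',\qquad(\vec p,\vec a')\in R_n.\tag{2}$$
If $q=[]$, both threads stop with the same result.

If $q$ is a primitive, write $\vec p=(\vec p_0,p_K,p_M)$ and $\vec a'=(\vec v',\hat\kappa',S')$. By the definition of $L$, any location argument is the same in both machines. Thus $q\star\vec a'$ is the corresponding effect node, and both machines make a move. Their heaps have equal domains, so they allocate the same location. The state reached by the tree machine does not depend on $n$, since a move of a given thread is deterministic.

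It remains to check the new components of the two states.

- The returned closure matches the returned value $r'$. A witness $p_r$ is the name of the new location, the witness for the old heap content, or $\mathsf{Ret}\,0$.
- The continuing thread is represented by $p_K\star(p_r,p_M)$, by (F4). By (2), this is $O_n$-related to the new configuration $\hat\kappa'\star(r',S')$.
- A stored closure is represented by its entry in $\vec p_0$, which is $R_n$-related to the stored value.
- A forked thread is represented by $p_0\star(\mathsf{Ret}\,0,\partial\hat P,[]^\circ)$, since $\partial\hat P\lhd I$. By Pop, (F1) and (F2), this is $O_n$-related to the forked configuration $v'\star(\mathsf{Ret}\,0,\hat P,[])$.

Neither these representatives nor the new state depend on $n$. They are therefore related at index $\infty$, and matching is a bisimulation. ∎

**Lemma 6.2 (Continuity).** *The sets $\mathrm{Obs}(N|k,A)$ increase with $k$ and have union $\mathrm{Obs}(N,A)$. The same holds for the sets $\mathrm{Obs}(N,A|k)$.*

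*Proof.* A numerical result is witnessed by finitely many moves and one terminating local run. These visit finitely many nodes, none of which is $\bot$. If $\Downarrow$ holds, the tree of all runs is finite by König's lemma, so again only finitely many nodes are visited and none is $\bot$. In either case the observable holds for any strategies that agree on the visited nodes. ∎

*Proof of Theorem 4.3.* If $[\![e_1]\!]\lesssim[\![e_2]\!]$, then $e_1\le_{\rm ctx}e_2$ by (1) and Lemma 3.1.

Conversely, suppose that a test $\theta$ has an observable $w$ with $[\![e_1]\!]$ but not with $[\![e_2]\!]$. Lemma 4.4 and Proposition 5.1 give a bracketed node $N$ for $\theta$ and strategies $A_1,A_2$ for the two terms. By Proposition 6.1 and Lemma 6.2, there is $k$ with
$$w\in\mathrm{Obs}(N|k,A_1)\setminus\mathrm{Obs}(N|k,A_2).$$
Proposition 5.2 gives a context $\mathcal C$ whose test follows $N|k$. Applying Proposition 6.1 to this test, and then (1) and Lemma 3.1, gives $\mathrm{Obs}(\mathcal C[e_i])=\mathrm{Obs}(N|k,A_i)$. Hence $e_1\not\le_{\rm ctx}e_2$.

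For part 2, let $f=U([\![\vec o]\!])$, where $U$ follows the bracketed strategy $A$. Let $e_k$ define $A|k$ as in Proposition 5.2. By Propositions 5.1 and 6.1 and Lemma 6.2, for every test $\theta$ the sets $\mathrm{Obs}(\theta[\,[\![e_k]\!]\,])$ increase and have union $\mathrm{Obs}(\theta[f])$. Thus the $[\![e_k]\!]$ form a chain with least upper bound $f$. ∎

The distinguishing context uses only primitives from $\Pi$. For terms of $\lambda_{\rm delim}$, with $\Pi=\varnothing$, it is a context of $\lambda_{\rm delim}$.

## 7 Termination Alone Is Not Enough

Take $\Pi=\varnothing$. The obvious way to disregard steps is to use a single pole: put $(c,c')\in O_n$ if every result that $c$ reaches in fewer than $n$ steps is also reached by $c'$. By Lemmas 3.1 and 4.4, the resulting relation $R_\infty$ is sound for contextual refinement. It is not complete, as an adaptation of Plotkin's parallel-or argument [14] shows.

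**Proposition 7.1.** *There is a term $e$ of $\lambda_{\rm delim}$ that is contextually equivalent to $\Omega$, but for this pole $([\![e]\!],[\![\Omega]\!])\notin R_\infty$.*

*Proof.* Put $k_j=\langle(\lambda x.b_j)(\mathcal Sk.k)\rangle$, of type $\mathsf{cont}(\mathbb N,\mathbb N)$. For $j=0,1$, let $b_j$ return $0$ if $x=j$ and diverge otherwise. Let $b_2=1$. For a variable $F:\mathsf{cont}(\mathsf{cont}(\mathbb N,\mathbb N),\mathbb N)$, put
$$e=\langle\mathsf{if}\ F@k_0=0\ \text{and}\ F@k_1=0\ \text{and}\ F@k_2=1\ \mathsf{then}\ 0\ \mathsf{else}\ \Omega\rangle.$$

Substitute any closed run-time value for $F$. Until it returns, the run of $F@k$ is independent of its caller. It is also independent of $k$ until $k$ is first invoked, say on $n$. If $k$ is never invoked, the three calls have the same outcome. Otherwise one of $k_0,k_1$ diverges on $n$. So $e$ always diverges.

A terminating run of $\mathcal C[e]$ or $\mathcal C[\Omega]$ therefore never evaluates a copy of the term in the hole, and the same run works for the other program. This proves contextual equivalence.

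Write $c^+$ for the local successor of $c$, or for $c$ itself if it has none. Define
$$\mathrm{por}(c,d)=\begin{cases}\mathsf{POP}(\mathsf{Ret}\,0)&\text{if $c$ or $d$ has result }0,\\ \mathsf{POP}(\mathsf{Ret}\,1)&\text{if both have result }1,\\ \mathsf{Tick}(\mathrm{por}(c^+,d^+))&\text{otherwise.}\end{cases}$$
A local step loses at most one level of approximation, and $\mathsf{Tick}$ restores it. Guarded recursion therefore defines a non-expansive function. Put
$$\kappa=\mathsf{get}\big(-,\lambda v.\,\mathrm{por}((v\bullet\mathsf{Ret}\,0,[]),(v\bullet\mathsf{Ret}\,1,[]))\big).$$

We claim that $(\hat\kappa,\hat\kappa)\in R_\infty$. Let $(v,v')$ and $(S,S')$ lie in $R_n$, and suppose that $(\kappa v,S)$ reaches a result in fewer than $n$ steps. Then $\mathrm{por}$ reaches some $\mathsf{POP}(\mathsf{Ret}\,b)$, on the basis of runs of $v$ that finish in fewer than $n$ steps. The empty stack is related to itself, so the corresponding runs of $v'$ have the same results. Hence $(\kappa v',S')$ reaches $S'\star\mathsf{Ret}\,b$. Since $S$ and $S'$ are related, it reaches the same final result.

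With $F\mapsto\hat\kappa$, the self-related continuation $\hat P$ and the empty stack, $[\![e]\!]$ returns $0$, whereas $[\![\Omega]\!]$ diverges. ∎

## 8 Modeling Undelimited Continuations

The `call/cc` calculus of [17, §3] has types $\mathbb N$, $\sigma\to\tau$ and $\mathsf{cont}\,\tau$. Its configurations are trees. Besides ticks, its steps are
$$\mathsf{Vis}_{\rm callcc}(f,\kappa)\to\kappa(f\kappa),\qquad\mathsf{Vis}_{\rm throw}((t,g),\kappa)\to g\,t.$$
The soundness and adequacy lemmas there state that a closed term of type $\mathbb N$ evaluates to $m$ exactly when its denotation reduces to $\mathsf{Ret}\,m$.

Erase stacks and answer types from the sorts, calls and relations of Section 4. Take no primitives and observe numerical results. A test is now a uniform configuration-valued function $\theta(f,\hat\kappa)$ with $\hat\kappa$ of sort $\mathsf{cont}\,\mathbb N$, and $\theta[f]=\theta(f,\widehat{\mathrm{id}})$.

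**Theorem 8.1.** *With these definitions, both parts of Theorem 4.3 hold for the `call/cc` calculus.*

*Proof.* We give the changes to each ingredient.

*Fundamental lemma.* The two new cases follow from the steps
$$\kappa[\![\mathsf{callcc}\,k.e]\!]\to\kappa[\![e]\!]_{k\mapsto\hat\kappa},\qquad\kappa\,\mathsf{THROW}(v,\mathsf{Tick}\circ\kappa_1)\to^2\hat\kappa_1\star v.$$
A context gives the test $(f,\hat\kappa)\mapsto\kappa[\![\mathcal C]\!]_{\mathsf{hole}\mapsto f}$.

*Probes and strategies.* Messages are the trees $\mathsf{tup}(l,\vec a)$, and
$$h_l=\lambda\vec v.\,\mathsf{CALLCC}(\lambda\kappa.\mathsf{THROW}(\mathsf{tup}(l,\vec v,\hat\kappa),\mathrm{id})).$$
Steps 1 and 2 of Proposition 5.1 use only determinism and the stated properties of messages, so they apply unchanged. Bracketing is vacuous. Section 6 applies with the single external $\widehat{\mathrm{id}}$ in place of $[]$.

*Definability.* Put $\bot^\dagger=\Omega$. Calls to continuations, and calls to functions or operators, translate respectively as
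$$\mathsf{call}(i;A)^\dagger=\mathsf{throw}\ A^\dagger\ \mathsf{to}\ y_i,\qquad\mathsf{call}(i;\vec A,A')^\dagger=A'^\lambda(y_i(\vec A^\dagger)).$$
By induction, these terms have every type. Function and continuation strategies translate respectively to
$$\lambda y.\mathsf{callcc}\,k.\mathrm{body}(A),\qquad\mathsf{callcc}\,k.A^\lambda(\mathsf{callcc}\,k'.\mathsf{throw}\ k'\ \mathsf{to}\ k).$$
Claim (a) becomes $\kappa[\![N^\dagger]\!]\Vdash N[\pi]$ for every homomorphism $\kappa$. In claim (b), $\kappa_A$ is formed with an arbitrary $\kappa$ in place of $P$. Under $\kappa$, the translation of a continuation strategy captures $\hat\kappa$, then captures $\hat\kappa_A$, and reduces to $\kappa\,\hat\kappa_A$. This gives (c). The two call forms then reduce to $\pi_i\star a$ and $\pi_i\star(\vec a,\hat\kappa_{A'})$, which gives (a).

The final context and term use $\mathsf{callcc}\,y_2.N^\dagger$ in place of $N^\dagger$, and $\mathsf{callcc}\,k.\mathrm{body}(A)$ in place of $\mathcal Sk.\mathrm{body}(A)$. The proof of Theorem 4.3 now applies. ∎

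## 9 Discussion and Related Work

The domain, the interpretations of the control operators and the biorthogonal shape of the logical relation come from [6, 17]. Step-insensitive logical relations on guarded models go back to Paviotti, Møgelberg and Birkedal [13]. Goncharov et al. [7] recently derived models resembling GITrees from operational rules and proved adequacy with respect to strong applicative bisimilarity. These results give sound reasoning principles. Theorem 4.3 adds completeness for contextual refinement.

Fully abstract models of control are known in other settings. Sitaram and Felleisen [16] obtain them in domain theory by adding operators to the language. Laird [11] gives game models for PCF with undelimited control, so the contribution of Theorem 8.1 is that the existing GITree interpretation suffices. Jaber and Murawski [10] give complete trace models for references with `call/cc`, and Quémerais et al. [15] study traces for higher-order concurrency with first-order store. Neither treats delimited control. Biernacki, Lenglet and Polesiuk [3] characterize equivalence for untyped `shift` and `reset` by bisimulations on syntax.

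Several ideas in our proof are borrowed. Our strategies are tree presentations of innocent strategies, and the route through finite definability and a testing preorder is that of the game models of PCF [1, 9]. O'Hearn and Riecke [12] select sequential elements by invariance under Kripke relations of varying arity. Quantification over poles comes from Krivine's realizability, where Guillermo and Miquey [8] use interaction constants to identify universal realizers of arithmetical formulae with winning strategies. Bauer, Hofmann and Karbyshev [2] extract strategy trees from monadically parametric second-order functionals. Our forwarding probes resemble higher-order contract wrappers [5]. Here the probes are built inside the given domain from its own control effects, and a single forwarding pole handles both higher-order store and concurrency.

As in the game models of PCF, the preorder $\lesssim$ quantifies over semantic tests and does not provide a decision procedure. Our poles are external relations and need not be non-expansive, so a mechanization would define them in the meta-logic of Iris. We have not treated fair scheduling, or the exception and affine calculi of [17].
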